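\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Sch}{\mathsf{P}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fl}{\mathfrak{l}}

\title[Holonomy and completeness]{Holonomy and completeness of parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}We classify the Riemannian and Lorentzian conformal structures that are development-complete, meaning that every path in the model is the development of a path in the geometry. The Riemannian ones are exactly the conformal classes of positive Einstein metrics on closed manifolds, and the Lorentzian ones are exactly those covered by a static universe over such a manifold. No compactness, symmetry, or analyticity is assumed. In contrast, we show that completeness of the constant vector fields survives all small perturbations of every real flag manifold, so that it places no local restriction on a conformal structure. We conclude by characterizing Sasaki--Einstein manifolds through the completeness of their CR structures and by proving a Hopf--Rinow theorem for closed conformal Riemannian manifolds.\end{abstract}

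\maketitle

\section{Introduction}
A Cartan geometry can be rolled onto its homogeneous model along any one of its paths. Completeness, which goes back to Ehresmann \cite{Ehresmann}, asks that we can also go the other way, following a prescribed path of the model without running off the geometry. It is the hypothesis that turns local statements into global ones, as it does for the de Rham decomposition of Cartan geometries in \cite{Erickson}.

There are two standard ways to make this precise. A geometry is \emph{complete} if we can follow the one-parameter subgroups of the model, and \emph{development-complete} if we can follow every path. The second condition says that the Cartan bundle is complete as a metric space, or equivalently, that the bundle boundary of Schmidt \cite{Schmidt} is empty. The two conditions were claimed to be equivalent in \cite{Kobayashi}. They were separated by Clifton \cite{Clifton}, and recently, through large families of affine examples, by Erickson and McKay \cite{EM}.

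For parabolic geometries, little has been known about which examples satisfy either condition. Compactness is no help, since a flat torus is conformally incomplete. McKay proved that complete complex parabolic geometries are flat \cite{McKayComplex}, and he found curved real projective structures whose geodesics are all complete \cite{McKayProjective}. Both \cite{Erickson} and \cite{EM} suggest that completeness is too restrictive to hold in more than a few cases. Which conformal structures, then, are complete? Is there a real counterpart to McKay's rigidity theorem? And does the answer depend on which notion we use?

The answers come from holonomy. Our main result, Theorem \ref{main}, says that a conformal Riemannian manifold of dimension at least $3$ is development-complete if and only if it is closed and conformal to an Einstein manifold of positive scalar curvature. Likewise, a conformal Lorentzian manifold is development-complete if and only if its universal cover is conformal to $(\R\times N,-\mathrm{d}t^2+\g_N)$, with $N$ a closed positive Einstein manifold. In both signatures, the purely global requirement that certain ordinary differential equations do not blow up forces the Einstein equation. It is even enough to ask this for smooth paths. We do not settle the remaining signatures.

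For the weaker notion, the expected rigidity fails. By Corollary \ref{stable}, every sufficiently small perturbation of the Klein geometry on a real flag manifold is complete. Consequently, every germ of a conformal or projective structure occurs in a complete geometry on a closed manifold.

The paper is arranged as follows. Section \ref{preliminaries} fixes notation, and Section \ref{compact} treats geometries with compact holonomy, which supply our examples. The next two sections each give an obstruction to development-completeness. The one in Section \ref{nullity} is global and applies when the holonomy is small, while the one in Section \ref{contracting} applies when it is large. In Section \ref{classification}, we show that only compact holonomy escapes both. Section \ref{stability} proves the stability of completeness. Finally, in Section \ref{applications}, we classify development-complete strictly pseudoconvex CR manifolds, and we show that completeness of a closed conformal Riemannian manifold is an open condition that can be tested on conformal circles.

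\section{Preliminaries}\label{preliminaries}
Our conventions for Cartan geometries and their holonomy are those of \cite{Erickson}; see also \cite{CapSlovak} and \cite{CGH}. Base manifolds are connected, and all structures are $C^\infty$.

Let $(\mathscr{G},\omega)$ be a Cartan geometry of type $(G,H)$ over $M$. The \emph{development} of an absolutely continuous path $\gamma$ in $\mathscr{G}$ is the path $\gamma_G$ in $G$ with $\gamma_G(0)=e$ and $\gamma_G^*\omega_G=\gamma^*\omega$, where $\omega_G$ is the Maurer--Cartan form. We call $\gamma$ an \emph{antidevelopment} of $\gamma_G$. Antidevelopments from a given point are unique and exist for a short time. Since $(\gamma h)_G=\gamma_Gh$ for every path $h$ in $H$ starting at $e$, these notions descend to paths in $M$ and $G/H$.

\begin{definition}The geometry $(\mathscr{G},\omega)$ is \emph{development-complete} if every absolutely continuous path $[0,1]\to G$ starting at $e$ has an antidevelopment from every point of $\mathscr{G}$. It is \emph{smoothly complete} if this holds for all $C^\infty$ paths, and \emph{complete} if it holds for all paths $t\mapsto\exp(tY)$ with $Y\in\mathfrak{g}$.\end{definition}

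Each condition implies the next, and each holds over $M$ if and only if it holds over the universal cover. In a smoothly complete geometry, a smooth family of paths in $G/H$ antidevelops to a smooth family in $M$, as we see by lifting it to $G$.

\begin{lemma}\label{length}Suppose the maximal antidevelopment $\gamma$ of an absolutely continuous path $[0,1]\to G$ is defined only on $[0,t_0)$. Then, its projection has infinite length for every complete Riemannian metric on $M$.\end{lemma}
\begin{proof}Otherwise, the projection extends to an absolutely continuous path on $[0,t_0]$. Let $\beta$ be an absolutely continuous lift starting at $\gamma(0)$, and write $\gamma=\beta h$. Then, $h=\beta_G^{-1}\gamma_G$ converges at $t_0$, so $\gamma$ does too, contradicting maximality.\end{proof}

For a conformal structure $[\g]$ of signature $(p,q)$, with $p$ negative directions and $n=p+q\geq3$, completeness always refers to the normal Cartan connection. We will work with it through the standard tractor bundle $\T$ of \cite{BEG}, which has a connection $\nabla$ and a parallel metric $\langle\cdot,\cdot\rangle$ of signature $(p+1,q+1)$. A metric $\g$ in the class determines a null section $\xi$, and $f^2\g$ determines $f\xi$ for $f>0$. Setting $\widehat{u}=\nabla_u\xi$ embeds $TM$ isometrically in $\T$, and there is a unique null section $\eta$ orthogonal to all $\widehat{u}$ with $\langle\xi,\eta\rangle=1$. If $D$ is the Levi-Civita connection and $\Sch$ is the Schouten tensor, so that $\Ric=(n-2)\Sch+(\tr\Sch)\g$, then
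\begin{equation}\label{tractor}\nabla_u\xi=\widehat{u},\qquad\nabla_u\widehat{v}=\widehat{D_uv}-\Sch(u,v)\xi-\g(u,v)\eta,\qquad\nabla_u\eta=\widehat{\Sch u}.\end{equation}
In particular, \emph{a proper parallel subbundle contains $\xi$ only on a closed, nowhere dense set}. The curvature $\Omega$ of $\nabla$ annihilates $\xi$, and $\langle\Omega(u,v)\widehat{w},\widehat{z}\rangle$ is the Weyl tensor $W(u,v,w,z)$. For dual bases $(e_i)$ and $(e^i)$,
\begin{equation}\label{identities}\Omega(u,v)\widehat{w}+\Omega(v,w)\widehat{u}+\Omega(w,u)\widehat{v}=0,\qquad\sum_i\Omega(u,e^i)\widehat{e_i}=0.\end{equation}

The model space is the space of null rays in a fiber $\T_x$, or one component of it if $p=0$. For a path $\gamma$ in $M$ starting at $x$, let $\tau_s:\T_{\gamma(s)}\to\T_x$ be parallel transport. The development of $\gamma$ is then the path of rays $[c(s)]$, where $c(s)=\tau_s\xi_{\gamma(s)}$. If $\gamma$ is a loop, then its holonomy is $h=\tau_1$, and $c(1)=hc(0)$. Following this loop by a path with development $c_1$ continues the development by $hc_1$.

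Finally, the \emph{local holonomy group} $L_x$, with Lie algebra $\fl_x$, is the holonomy group at $x$ of any sufficiently small ball around $x$. It is connected, $\fl_x$ contains all $\Omega_x(u,v)$, and parallel transport embeds $L_y$ into $L_x$ for $y$ near $x$. For an analytic connection, these embeddings are isomorphisms \cite[II.10]{KN}.

\section{Compact holonomy}\label{compact}
We start with the easy direction. The following is the Cartan-geometric counterpart of a theorem on affine connections from \cite{AS}.

\begin{proposition}\label{invariant}Suppose the holonomy group of $(\mathscr{G},\omega)$ preserves a Riemannian metric on $G/H$. Then, $M$ inherits a Riemannian metric for which development from the basepoint preserves length. If this metric is complete, then $(\mathscr{G},\omega)$ is development-complete.\end{proposition}
\begin{proof}Developing a path from the basepoint to $y\in M$ identifies $T_yM$ with a tangent space of $G/H$. A different path changes this identification by an element of the holonomy group, so the metric pulls back. Every translate of an absolutely continuous path $[0,1]\to G/H$ has finite length, so Lemma \ref{length} gives the last claim.\end{proof}

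For a conformal structure, the holonomy group is relatively compact exactly when there is a parallel orthogonal splitting $\T=\T_-\oplus\T_+$ into a negative definite and a positive definite subbundle. Let us recall the well-known meaning of such a splitting. Choose $\g$ so that the components of $\xi$ satisfy $\langle\xi_\pm,\xi_\pm\rangle=\pm1$. Then, the $\widehat{u}$ fill out $\{\xi_-,\xi_+\}^\perp$, which gives a splitting $TM=T_-\oplus T_+$, and $\eta=\frac12(\xi_+-\xi_-)$. By \eqref{tractor},
\begin{equation}\label{split}T_\pm\text{ is $D$-parallel, and }\Sch=\pm\tfrac12\mathrm{id}\text{ on }T_\pm.\end{equation}
Conversely, given a splitting into negative and positive definite subbundles satisfying \eqref{split}, the sections $\xi_\pm=\frac12\xi\pm\eta$ together with $\widehat{T_\pm}$ span parallel subbundles. For $p=0$, \eqref{split} says that $\Ric=(n-1)\g$. For $p=1$, it says that $\g$ is locally $-\mathrm{d}t^2+\g_N$ with $\Ric_N=(n-2)\g_N$.

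\begin{proposition}\label{einstein}Suppose $\T$ has such a splitting, and let $\g_+$ be the Riemannian metric obtained from $\g$ by changing the sign on $T_-$. If $[\g]$ is complete, then $\g_+$ is complete. If $\g_+$ is complete, then $[\g]$ is development-complete.\end{proposition}
\begin{proof}The metrics $\g$ and $\g_+$ have the same geodesics. Along a geodesic with velocity $u=u_-+u_+$, \eqref{tractor} gives $\nabla_u\nabla_u\xi_\pm=-\g_+(u_\pm,u_\pm)\xi_\pm$. Thus, the geodesic develops to an orbit of a one-parameter subgroup of $\mathrm{O}(p+1)\times\mathrm{O}(q+1)$, and completeness extends it for all time. The second claim is Proposition \ref{invariant}, since $\g_+$ is inherited from the product of the unit spheres.\end{proof}

\section{Nullity of the curvature}\label{nullity}
Small holonomy produces directions in which the curvature vanishes, and the curvature cannot change as we move along them. We will show that, if these directions come to a focus in the model, then completeness forces more of the curvature to vanish.

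\begin{definition}The \emph{nullity} at $x$ is $\Nul_x=\{u\in T_xM:\Omega(u,\cdot)=0\}$. We write $M_0$ for the open set on which $\dim\Nul_x$ attains its minimum.\end{definition}

Each $K\in\so(\T_x)$ has an \emph{underlying vector} $k\in T_xM$, defined by $K\xi\equiv\widehat{k}$ modulo $\xi$. The next lemma is a pointwise form of a result about parallel adjoint tractors from \cite{CG2}.

\begin{lemma}\label{commute}Suppose $K\in\so(\T_x)$ commutes with every $\Omega_x(u,v)$. Then, its underlying vector $k$ lies in $\Nul_x$.\end{lemma}
\begin{proof}We have $\Omega(u,v)\widehat{k}=K\Omega(u,v)\xi=0$. By the pair symmetry of $W$, it follows that $\Omega(k,u)\widehat{v}=B(u,v)\xi$ for some bilinear form $B$, which is symmetric by the first identity in \eqref{identities}. Modulo $\xi$, we can write $K\widehat{w}\equiv\widehat{\mu w}-\g(k,w)\eta$ with $\mu$ skew. Applying $K$ to the second identity in \eqref{identities} gives $\Omega(u,k)\eta=\sum_i\Omega(u,e^i)\widehat{\mu e_i}$. Pairing this with $\widehat{u}$, we get
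\[B(u,u)=\sum_iW(u,e^i,\mu e_i,u)=0,\]
because $W(u,\cdot,\cdot,u)$ is symmetric. Thus, the skew map $\Omega(k,u)$ vanishes on the hyperplane $\xi^\perp$, so it is zero.\end{proof}

The following is modeled on the completeness of nullity foliations in Riemannian geometry \cite{Maltz}. Working on $M_0$ is what lets us avoid any assumption of analyticity.

\begin{proposition}\label{focus}Suppose $(M,[\g])$ is smoothly complete, $U\subseteq M_0$ is open, and $K$ is a section of $\so(\T)$ over $U$ that commutes with the curvature at each point. Let $\zeta_s$, for $s\in[0,1]$, be a smooth family of nowhere vanishing null sections over $U$ such that
\[[\zeta_s(y)]=[\exp(t_y(s)K_y)\xi_y]\quad\text{for }s<1,\]
where $t_y$ is smooth on $[0,1)$ and $t_y(0)=0$. Then, every $u\in T_yU$ with $\nabla_u\zeta_1\in\R\zeta_1$ lies in $\Nul_y$.\end{proposition}
\begin{proof}On $M_0$, the nullity is a smooth distribution. If $Z$ is a section of it, then the flow of $Z$, lifted to $\T$ by parallel transport, preserves $\nabla$, since $\Omega(Z,\cdot)=0$. It therefore preserves $\Omega$ and $\Nul$. Thus, $\Nul$ is integrable, $\nabla$ is flat on its leaves, and the span of the values of $\Omega$ is parallel along them.

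Let $s\mapsto\Phi_s(y)$ be the antidevelopment of $s\mapsto[\zeta_s(y)]$ from $y$. This defines a smooth map $\Phi:[0,1]\times U\to M$. We claim that, for $s<1$, each of these paths is tangent to $\Nul$ for as long as it stays in $M_0$. Indeed, suppose it is tangent up to time $s_1$, with $\Phi_{s_1}(y)\in M_0$. Transport $K_y$ along the path, and extend it to a parallel section over a neighborhood of $\Phi_{s_1}(y)$ in its leaf. This section still commutes with the curvature, so by Lemma \ref{commute} its underlying vector field is tangent to the leaf. The integral curve through $\Phi_{s_1}(y)$ continues the development by $t\mapsto[\exp(tK_y)\zeta_{s_1}(y)]$. By uniqueness of antidevelopments, our path follows this integral curve for a while longer. Since tangency is also a closed condition in $M_0$, the claim follows.

Use parallel transport in $s$ to identify $\Phi_s^*\T$ with $\T|_U$. The pulled-back connections $\nabla^s$ satisfy $\partial_s\nabla^s_u=(\Phi^*\Omega)(\partial_s,u)$. By the claim, this vanishes on the open set of all $(s,y)$ such that $s<1$ and $\Phi_r(y)\in M_0$ for $r\leq s$. On that set, we therefore have
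\begin{equation}\label{pullback}\nabla^s=\nabla\quad\text{and}\quad\Phi_s^*\Omega=\Omega.\end{equation}

Suppose the path from $y$ leaves $M_0$, and let $s_0$ be the first time that it does. By continuity, $\Phi_{s_0}^*\Omega=\Omega$ at $y$, so the preimage of $\Nul_{\Phi_{s_0}(y)}$ under $\Phi_{s_0*}$ lies in $\Nul_y$. The nullity at $\Phi_{s_0}(y)$ then has codimension at least that of $\Nul_y$, so $\Phi_{s_0}(y)\in M_0$, a contradiction. Hence, \eqref{pullback} holds for all $s<1$, and by continuity also for $s=1$.

Finally, $\Phi_1^*\xi$ is a multiple of $\zeta_1$. If $\nabla_u\zeta_1\in\R\zeta_1$, then $\widehat{\Phi_{1*}u}\in\R\xi$, so $\Phi_{1*}u=0$ and $\Omega(u,\cdot)=(\Phi_1^*\Omega)(u,\cdot)=0$.\end{proof}

\section{Contracting holonomy}\label{contracting}
If the holonomy of a loop shrinks its development, then going around the loop infinitely many times amounts to a finite journey in the model. The same mechanism lies behind the affine examples of \cite{EM}, which build on \cite{Clifton}. Our model is compact, however, so no element contracts all of it, and we have to control where the development goes.

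\begin{lemma}\label{iterate}Suppose a nonconstant piecewise smooth loop at $x$ has holonomy $h$ and development $c$. Let $\T_x=E\oplus E'$ be an $h$-invariant splitting such that $h$ is a scalar $\lambda>0$ on $E$ and has spectral radius less than $\lambda$ on $E'$. If the $E$-component of $c(s)$ is a positive multiple of a fixed $\phi\neq0$ for all $s$, then $[\g]$ is not smoothly complete.\end{lemma}
\begin{proof}Reparametrize the loop so that it is smooth and stationary near its endpoints, and rescale $c$ to $\phi+c_1$ with $c_1$ in $E'$. If we repeat the loop forever, then the successive pieces of the development are represented by $\phi+\lambda^{-j}h^jc_1$, for $j\geq0$. These converge to $\phi$ exponentially fast in every $C^r$ norm. Traverse the $j$th piece in time proportional to $(j+1)^{-2}$, with total time $1$. Derivatives grow only by powers of $j$, so the development extends to a smooth path on $[0,1]$. Its antidevelopment has no limit at $1$.\end{proof}

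To find suitable loops, fix coordinates and a trivialization of $\T$ near $x$. Call a loop at $x$ \emph{$\varepsilon$-small} if it stays at distance less than $\varepsilon$ from $x$ and all of its transports $\tau_s$ are at distance less than $\varepsilon$ from the identity.

\begin{lemma}\label{small}For every $\varepsilon>0$, the holonomies of $\varepsilon$-small loops contain a neighborhood of the identity in $L_x$.\end{lemma}
\begin{proof}We may assume that $\varepsilon$ is small. Let $\mathfrak{s}_\varepsilon\subseteq\fl_x$ be the set of derivatives $h'(0)$, where $h(t)$ is the holonomy of a smooth family of $\varepsilon$-small loops and $h(0)=1$. Concatenating families and rescaling $t$ shows that $\mathfrak{s}_\varepsilon$ is a linear subspace. It shrinks with $\varepsilon$, so it equals a fixed subspace $\mathfrak{s}$ for all sufficiently small $\varepsilon$.

A product of at most three $\varepsilon$-small loops or their reverses is $O(\varepsilon)$-small. Thus, the holonomies of sufficiently small loops normalize $\mathfrak{s}$, and differentiating shows that $\mathfrak{s}$ is a subalgebra. Likewise, $h'(t)h(t)^{-1}\in\mathfrak{s}$ for every family of sufficiently small loops. Contracting radially, we see that every sufficiently short loop has holonomy in the connected subgroup with Lie algebra $\mathfrak{s}$. Every loop in a small enough ball becomes a product of such short loops once we insert radial segments traversed back and forth, so $\mathfrak{s}=\fl_x$.

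Now, choose families whose derivatives $h_i'(0)$ form a basis of $\fl_x$, and apply the inverse function theorem to $(t_1,\dots,t_m)\mapsto h_1(t_1)\cdots h_m(t_m)$.\end{proof}

\begin{definition}An element $A\in\so(\T_x)$ is \emph{proximal} if it has a simple eigenvalue whose real part is strictly greater than those of all its other eigenvalues. We write $\mathcal{C}_x$ for the span of the corresponding eigenvectors, as $A$ runs over the proximal elements of $\fl_x$.\end{definition}

These eigenvectors are real and null, and $\mathcal{C}_x$ is $L_x$-invariant.

\begin{proposition}\label{proximal}Suppose $[\g]$ is smoothly complete. Then, $\xi_x$ is orthogonal to $\mathcal{C}_x$ for every $x$.\end{proposition}
\begin{proof}Suppose $\langle\phi,\xi_x\rangle\neq0$ for the top eigenvector $\phi$ of a proximal $A\in\fl_x$. Then, $-A$ is also proximal, and $\phi^\perp$ is the invariant complement of its top eigenline. By Lemma \ref{small}, for small $t>0$ there is a loop with holonomy $\exp(-tA)$ whose development stays off $\phi^\perp$. This contradicts Lemma \ref{iterate}.\end{proof}

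In Lorentzian signature, we will need one further case. Say that $\fl\leq\so(2,n)$ has \emph{unitary type} if it contains a nonzero $\R$-diagonalizable element and commutes with some $J\in\so(2,n)$ that is a complex structure on a nondegenerate subspace of index $2$ and zero on the orthogonal complement. Such an algebra contracts only towards a circle in the model. We will use the nullity to cancel the motion along that circle.

\begin{proposition}\label{unitary}Suppose $[\g]$ is Lorentzian and smoothly complete. Then, no $\fl_x$ has unitary type.\end{proposition}
\begin{proof}Suppose otherwise, and let $A\in\fl_x$ be nonzero and $\R$-diagonalizable. Since $A$ commutes with $J$, it has eigenvalues $\pm a\neq0$ on two $J$-invariant null planes, and its kernel is positive definite. The null vector $\xi_x$ is not in this kernel. After possibly changing the sign of $A$, we therefore have $\pi\xi_x\neq0$, where $\pi$ is the projection onto the top eigenspace $E$.

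Extend $J$ to a parallel section near $x$. By Lemma \ref{commute}, its underlying vector field $k$ satisfies $\Omega(k,\cdot)=0$. Take an $\varepsilon$-small loop $\gamma$ with holonomy $\exp(tA)$, for some $t>0$, and with development $c$. Since $\pi c(s)$ stays near $\pi\xi_x$ in the complex line $E$, there is a small function $\alpha$ such that $\exp(\alpha(s)J)\pi c(s)$ is a positive multiple of $\pi\xi_x$. It vanishes at both endpoints, because $c(1)=\exp(tA)\xi_x$.

Flowing $\gamma(s)$ along $k$ for time $r\alpha(s)$, with $r\in[0,1]$, gives a homotopy of loops at $x$. The pullback of $\nabla$ to this homotopy is flat. In a parallel trivialization, $J$ is constant and $\partial_r\xi\equiv\alpha J\xi$ modulo $\xi$. Thus, the loop at $r=1$ has holonomy $\exp(tA)$ and development $[\exp(\alpha J)c]$, which contradicts Lemma \ref{iterate}.\end{proof}

\section{Development-complete conformal structures}\label{classification}
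To combine our two obstructions, we need to know which subalgebras have no proximal elements. We will use two classification results. By \cite{DO}, the only irreducible subalgebra of $\so(1,m)$, for $m\geq2$, is $\so(1,m)$ itself. By \cite[Theorem 1]{DL}, an irreducible subalgebra of $\so(2,m)$, for $m\geq1$, is conjugate to $\so(2,m)$, the irreducible $\so(1,2)\leq\so(2,3)$, $\mathfrak{u}(1,\frac m2)$, $\mathfrak{su}(1,\frac m2)$, or $\mathfrak{u}(1)\oplus\so(1,\frac m2)$.

A representation without nonzero invariant totally null subspaces is an orthogonal sum of irreducible ones. Thus, a subalgebra of $\so(1,m)$ preserves a null line, annihilates a timelike vector, or has a noncompact Levi factor. A noncompact Levi factor contains a nonzero $\R$-diagonalizable element, and in $\so(1,m)$ every such element is proximal.

\begin{lemma}\label{list}Suppose $\fl\leq\so(2,n)$ has no proximal element and does not have unitary type. Then, one of the following holds:
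\begin{itemize}
\item[(a)] $\fl$ preserves a totally null plane;
\item[(b)] there are a null vector $\phi\neq0$ and a timelike vector $\psi\perp\phi$ with $\fl\phi=0$ and $\fl\psi\subseteq\R\phi$;
\item[(c)] $\fl$ preserves a negative definite plane.
\end{itemize}\end{lemma}
\begin{proof}Assume that (a) fails. If $\fl$ preserves a null line $\R\phi$, then it preserves no null line in $\phi^\perp/\R\phi\cong\R^{1,n-1}$. A nonzero $\R$-diagonalizable element of a Levi factor would annihilate $\phi$, and so would be proximal. Thus, $\fl$ annihilates a timelike vector of $\phi^\perp/\R\phi$. An element acting nontrivially on $\phi$ would now be proximal, so (b) holds.

Otherwise, $\R^{2,n}$ is an orthogonal sum of irreducibles. Let $V$ be the sum of those that are not positive definite. If $V$ is negative definite, then (c) holds. If $V$ is indefinite and irreducible, then the first two algebras in the list of \cite{DL} give proximal elements, and the others give unitary type.

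It remains to exclude an indefinite $V$ with two summands of index $1$. On each summand, $\fl$ acts either trivially or as a simple algebra $\so(1,m_i)$ with $m_i\geq2$. If the two actions have different kernels, then one kernel maps onto the simple algebra of the other summand, which gives a proximal element. If the kernels agree, then the summands are isometric representations, since every automorphism of $\so(1,m)$ comes from $\mathrm{O}(1,m)$. In that case, $J(v,w)=(-w,v)$ shows that $\fl$ has unitary type.\end{proof}

\begin{theorem}\label{main}Suppose $(M,[\g])$ is a Riemannian or Lorentzian conformal manifold of dimension $n\geq3$. Then, the following are equivalent:
\begin{enumerate}
\item $[\g]$ is development-complete;
\item $[\g]$ is smoothly complete;
\item $[\g]$ is complete, and its restricted holonomy group is relatively compact;
\item in the Riemannian case, $M$ is closed and $[\g]$ contains an Einstein metric of positive scalar curvature; in the Lorentzian case, the universal cover of $M$ is conformal to $(\R\times N,-\mathrm{d}t^2+\g_N)$, where $(N,\g_N)$ is a closed Riemannian manifold with $\Ric_N=(n-2)\g_N$.
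\end{enumerate}\end{theorem}
\begin{proof}Proposition \ref{einstein} shows that (4) implies (1), which implies (2). If (3) holds, then the universal cover has a metric satisfying \eqref{split} for which $\g_+$ is complete. In the Lorentzian case, (4) follows from the theorems of de Rham and Myers. In the Riemannian case, Myers' theorem shows that $\pi_1(M)$ is finite and $M$ is closed. The full holonomy group is then relatively compact, so $M$ itself has a metric satisfying \eqref{split}.

It remains to show that, if $M$ is simply connected and smoothly complete, then its holonomy group is relatively compact.

\medskip\noindent\emph{The Riemannian case.} Suppose first that the holonomy algebra has a proximal element. Then, some smooth loop $\gamma$ has loxodromic holonomy $h$. Let $r(h)\in S^n$ be its repelling point. Reversing $\gamma$ if necessary, we may assume that the development $[c]$ does not start at $r(h)$, and then it does not end there either.

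We claim that a perturbation of $\gamma$ avoids its repelling point altogether. Under a variation of $\gamma$ with fixed endpoints and variation field $Y$, the derivative of parallel transport is an integral of $\Omega(\dot\gamma,Y)$. Hence, the first variations satisfy
\[\delta h=O(\|Y\|_{L^1}),\qquad\delta c(s)=\tau_s\widehat{Y(s)}+O(\|Y\|_{L^1}).\]
Fields concentrated near an interior time $s$ therefore move $[c(s)]$ in every direction relative to $r(h)$. By compactness, there is a finite-dimensional family $\gamma_z$, with $\gamma_0=\gamma$, such that $(z,s)\mapsto([c_z(s)],r(h_z))$ is transverse to the diagonal for small $z$. The diagonal has codimension $n>1$, so by Sard's theorem some $[c_z]$ misses $r(h_z)$. The hyperplane $r(h_z)^\perp$ contains no other point of $S^n$, so Lemma \ref{iterate} gives a contradiction.

Thus, the holonomy algebra annihilates a timelike vector, in which case we are done, or it preserves a null line. In the latter case, it acts trivially on that line, since it has no proximal element. We get a parallel null tractor $\phi$, whose sign we choose so that $\sigma=\langle\phi,\xi\rangle\geq0$. The function $\sigma$ vanishes exactly where $\xi\in\R\phi$, and antideveloping a path to $[-\phi]$ shows that this happens somewhere. By \eqref{tractor}, at each zero we have $\mathrm{d}\sigma=0$, and the Hessian is a positive multiple of $\g$. In particular, the zeros are isolated.

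For the metric $\sigma^{-2}\g$ on $\{\sigma>0\}$, we have $\eta=\phi$, so this metric is Ricci-flat. Its geodesics develop to the curves $\xi+t\widehat{u}-\frac12t^2|u|^2\phi$, which never meet $\R\phi$, so it is complete. Inverting normal coordinates at a zero of $\sigma$ exhibits an end that is $C^0$-asymptotic to Euclidean space (compare \cite{Gover}). The asymptotic volume ratio is therefore at least $1$, and the Bishop--Gromov theorem shows that the metric is flat. Hence, $\Omega=0$ and the holonomy group is trivial.

\medskip\noindent\emph{The Lorentzian case.} We may assume that $\Omega\not\equiv0$, so that $\Omega$ vanishes nowhere on $M_0$. Call $x$ \emph{good} if $L_x$ preserves a negative definite plane and acts irreducibly on its orthogonal complement. We will first find one good point, and then show that every point is good.

Choose $x\in M_0$ minimizing $\dim L_x$ over $M_0$, and a ball $U\subseteq M_0$ around $x$ with holonomy group $L_x$. By minimality, $L_y$ is the holonomy group of $U$ at $y$ for every $y\in U$. Thus, $\mathcal{C}$ is a parallel subbundle over $U$. By Proposition \ref{proximal}, $\mathcal{C}^\perp$ contains $\xi$ everywhere, so $\mathcal{C}=0$ and no $\fl_y$ has a proximal element. By Proposition \ref{unitary}, we are in one of the cases of Lemma \ref{list}. We treat these in turn, shrinking $U$ whenever we need $\xi$ to avoid a proper parallel subbundle, and writing $(\phi\wedge\psi)v=\langle\phi,v\rangle\psi-\langle\psi,v\rangle\phi$.

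In case (a), let $\mathcal{E}$ be the parallel null plane bundle, with $\xi\notin\mathcal{E}^\perp$. Each $\Omega(u,v)$ maps $\mathcal{E}$ into the line $\mathcal{E}\cap\xi^\perp$, so it has real eigenvalues $0$ and $a$ on $\mathcal{E}$. Its other eigenvalues are $0$, $-a$, and those on the definite space $\mathcal{E}^\perp/\mathcal{E}$. Since it is not proximal, $a=0$. Thus, a nowhere vanishing section $K$ of $\Lambda^2\mathcal{E}$ commutes with the curvature. As $K^2=0$, Proposition \ref{focus} applies to
\[\zeta_s=(1-s)\exp\!\big(\tfrac{s}{1-s}K\big)\xi=(1-s)\xi+sK\xi.\]
Here, $\zeta_1$ is a section of $\mathcal{E}$, so the condition $\nabla_u\zeta_1\in\R\zeta_1$ holds on a hyperplane at least. A $2$-form whose kernel contains a hyperplane is zero, so this case is impossible.

In case (b), $K=\phi\wedge\psi$ extends to a parallel section. We have $K^3=0$, and $K^2\xi$ is a nonzero multiple of $\phi$ wherever $\xi\notin\phi^\perp$. Proposition \ref{focus} applies to $\zeta_s=(1-s)^2\exp(\frac{s}{1-s}K)\xi$, which is polynomial in $s$. Now, $\zeta_1$ spans a parallel line bundle, so $\Omega=0$ and this case is impossible too.

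In case (c), we have a splitting $\T=\T_-\oplus\T_+$ over $U$, and we choose $\g$ as in Section \ref{compact}. Suppose that $\T_+=\T_1\oplus\T_2$ is a nontrivial parallel orthogonal splitting. We may assume that the components $\xi_1$ and $\xi_2$ of $\xi$ are nonzero, and we let $\nu_1$ and $\nu_2$ be their normalizations. The curvature annihilates both, so it commutes with $K=\nu_1\wedge\nu_2$. Rotating by $K$ takes $\xi$ to $\zeta_1=\xi_-+\nu_1$, and $\nabla_u\zeta_1=0$ whenever $\widehat{u}\in\T_2$. By Proposition \ref{focus}, all such $u$ lie in $\Nul$. By symmetry, so do those with $\widehat{u}\in\T_1$. The two remaining directions underlie $K$ and $\Lambda^2\T_-$, so they lie in $\Nul$ by Lemma \ref{commute}. Again $\Omega=0$, a contradiction. Hence, $\T_+$ is irreducible, and we have found a good point.

Near a good point, $[\g]$ contains a metric $-\mathrm{d}t^2+\g_N$ with $\g_N$ Einstein. Riemannian Einstein metrics are analytic in suitable coordinates \cite{DK}, so the nearby local holonomy groups all correspond under parallel transport. Thus, the set of good points is open.

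Suppose that $x$ is a limit of good points. Then, $L_x$ contains a subgroup preserving a splitting $\T_x=V_-\oplus V_+$ as above and acting irreducibly on $V_+$. Since $\dim V_+=n>2$, every $L_x$-invariant subspace either lies in $V_-$ or contains $V_+$. In particular, every invariant subspace with a nonzero null vector contains $V_+$. If $\mathcal{C}_x\neq0$, then this applies both to $\mathcal{C}_x$ and to $\mathcal{C}_x^\perp\ni\xi_x$, which is absurd. Therefore, $\fl_x$ has no proximal element. It does not have unitary type, and it preserves no null line or null plane, so by Lemma \ref{list} it preserves a negative definite plane. That plane must be $V_-$, so $x$ is good.

Hence, every point is good. The invariant negative definite plane is unique at each point, so these planes form a parallel subbundle over $M$, and the holonomy group is relatively compact.\end{proof}

For example, the only development-complete conformal Riemannian $3$-manifolds are the spherical space forms, while $\mathbb{CP}^2$ and $S^2\times S^2$ give curved examples in dimension $4$.

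\section{Stability of completeness}\label{stability}
The paths built in Lemma \ref{iterate} oscillate infinitely often as they approach their endpoints. Analytic paths cannot do this, and we will now see that they behave quite differently.

\begin{lemma}\label{zeros}Suppose $c$ is an analytic curve in $V\setminus\{0\}$ defined near $t_0$, where $\dim V=d$. Then, there is an interval $I=(t_0-\delta,t_0)$ on which each linear functional either vanishes identically along $c$ or has at most $d-1$ zeros. For every inner product on $V$, the curve $c/|c|$ has length at most $\pi(d-1)$ on $I$.\end{lemma}
\begin{proof}We show by induction on $m$ that, for an $m$-dimensional space of analytic germs at $t_0$, there is an interval $I$ on which each nonzero member has at most $m-1$ zeros. Pick a nonzero member $f_0$, and shrink $I$ so that $f_0$ has no zeros there. The germs $f_0f'-ff_0'$ form a space of dimension $m-1$, and Rolle's theorem applied to $f/f_0$ completes the induction. The last claim is Crofton's formula: the length of a spherical curve is $\pi$ times its mean number of intersections with a linear hyperplane.\end{proof}

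The point is that this bound does not depend on the inner product.

Suppose $V$ is a $d$-dimensional representation of $G$ with an $H$-invariant line $\ell$ whose stabilizer in $\mathfrak{g}$ is $\mathfrak{h}$. For a parabolic model $(G,P)$, we can always take $\ell=\Lambda^{\dim\mathfrak{p}}\mathfrak{p}$ in $V=\Lambda^{\dim\mathfrak{p}}\mathfrak{g}$. Let $\nabla$ be the tractor connection on $\mathscr{G}\times_HV$, and let $b$ be a positive definite metric on this bundle. For a local $b$-unit section $\xi$ of $\mathscr{G}\times_H\ell$, define $|u|_b$ to be the norm of $\xi\wedge\nabla_u\xi$. This is a Riemannian metric on $M$.

\begin{theorem}\label{almost}Suppose $|\cdot|_b$ is complete and, for all $u$ and $v$,
\[|(\nabla_ub)(v,v)|\leq\tfrac{1}{20d}\,|u|_b\,b(v,v).\]
Then, every analytic path $[0,1]\to G$ starting at $e$ has an antidevelopment from every point. In particular, $(\mathscr{G},\omega)$ is complete.\end{theorem}
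\begin{proof}Suppose the antidevelopment of an analytic path $g(t)$ is defined only on $[0,t_0)$, and let $\gamma$ be its projection. Take the interval $I$ of Lemma \ref{zeros} for $c(t)=g(t)v_0$, where $v_0$ spans $\ell$. By Lemma \ref{length}, $\gamma$ has length $2\pi d$ on some $[t_1,t_2]\subset I$.

Along this piece, parallel transport $\tau$ to the fiber over $\gamma(t_1)$ changes $b$ by a factor between $e^{-\pi/10}$ and $e^{\pi/10}$. The speed of $\tau\xi/|\tau\xi|$ is therefore
\[\frac{|\tau\xi\wedge\tau\nabla_{\dot\gamma}\xi|}{|\tau\xi|^2}\geq e^{-\pi/5}|\dot\gamma|_b\geq\tfrac12|\dot\gamma|_b,\]
so its length is at least $\pi d$. However, a fixed linear isomorphism takes the lines $\R\tau\xi$ to the lines $\R c(t)$, so this contradicts Lemma \ref{zeros}.\end{proof}

Two Cartan connections on $\mathscr{G}$ differ by a $1$-form on $M$ with values in $\mathscr{G}\times_H\mathfrak{g}$, which gives a $C^0$ topology when $M$ is closed.

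\begin{corollary}\label{stable}Suppose $(\mathscr{G},\omega)$ is a parabolic geometry with relatively compact holonomy group over a closed manifold, such as the Klein geometry over a real flag manifold. Then, every Cartan connection sufficiently $C^0$-close to $\omega$ is complete.\end{corollary}
\begin{proof}Apply Theorem \ref{almost} with a metric $b$ that is parallel for $\omega$.\end{proof}

In the conformal case, we can identify all tractor bundles with $\R\oplus TM\oplus\R$, and then \eqref{tractor} depends continuously on the $2$-jet of $\g$. Thus, every metric $C^2$-close to a positive Einstein metric on a closed manifold is conformally complete. By Theorem \ref{main}, only the conformally Einstein ones are development-complete, so the two notions separate even arbitrarily near the round sphere.

\begin{corollary}Every germ of a conformal structure of signature $(p,q)$ occurs in a complete conformal structure on $S^p\times S^q$, or on $S^n$ if $p=0$. Every germ of a projective structure occurs in a complete projective structure on $S^n$.\end{corollary}
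\begin{proof}In coordinates, the rescaled metrics $\g_{ij}(\varepsilon x)$ converge in $C^2$ on the unit ball to a flat metric. Using a fixed cutoff function, insert them into a flat chart of the model, and apply Theorem \ref{almost} for small $\varepsilon$. For projective structures, do the same with the Christoffel symbols $\varepsilon\Gamma(\varepsilon x)$, on whose $1$-jet the normal tractor connection depends continuously.\end{proof}

\section{Applications}\label{applications}
\subsection{CR structures}
A strictly pseudoconvex CR manifold $M$ carries a circle bundle $F\to M$ with a natural Lorentzian conformal structure, called its Fefferman space. We need two facts about it. First, by \cite{CG1}, locally over $M$ and up to a finite covering of the fibers, the tractor bundle and connection of $F$ are pulled back from the CR tractor bundle. Along a fiber, $\R\xi$ runs through the real lines in the distinguished complex null line. In particular, $\T$ has a parallel orthogonal complex structure $J$, whose underlying vector field spans the fibers. Second, by \cite{CG2}, every conformal structure with such a $J$ arises locally in this way from the leaf space of that vector field. The CR distribution corresponds to $(\mathbb{C}\xi)^\perp/\mathbb{C}\xi$.

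\begin{corollary}Suppose $M$ is a strictly pseudoconvex CR manifold of dimension at least $3$. Then, its normal Cartan connection is development-complete if and only if its universal cover is CR-isomorphic to a closed Sasaki--Einstein manifold.\end{corollary}
\begin{proof}We may assume that $M$ is simply connected. Suppose it is development-complete. A smooth path of real null rays spans a path of complex null lines, which antidevelops in $M$. Transporting the rays lifts this antidevelopment to $F$, so $F$ is smoothly complete. By Theorem \ref{main}, its universal cover $\widetilde{F}$ has relatively compact holonomy. Since $J$ commutes with the holonomy group, we can choose a $J$-invariant splitting $\T=\T_-\oplus\T_+$, which identifies $\widetilde{F}$ with $\R\times N$.

By \eqref{tractor}, the bundle $\T_+$ over $\{0\}\times N$, with its connection, is the tangent bundle of the Ricci-flat cone over $N$, with $\xi_+$ as the radial direction. Thus, $J$ makes the cone K\"ahler, and $N$ is Sasaki--Einstein. The vector field underlying $J$ is the sum of $\pm\partial_t$ and the Reeb field. Its orbits are the fibers of $\widetilde{F}\to M$, which are connected, and each meets $\{0\}\times N$ exactly once, transversely. Since $(\mathbb{C}\xi)^\perp/\mathbb{C}\xi\cong\T_+\cap(\mathbb{C}\xi_+)^\perp$, the resulting diffeomorphism $N\to M$ is a CR isomorphism.

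Conversely, let $N$ be a closed Sasaki--Einstein manifold. The complex structure of its cone and a quarter turn of $\T_-$ define a parallel $J$ over $\R\times N$, whose leaf space is $N$ with its CR structure. The parallel splitting descends to the CR tractor bundle, so Proposition \ref{invariant} applies.\end{proof}

\subsection{A conformal Hopf--Rinow theorem}
In Riemannian signature, the antidevelopments of round circles in $S^n$ are the conformal circles of \cite{BE}. Say that $[\g]$ is \emph{circle-complete} if every round circle, traversed at constant speed, antidevelops for all time from every point. For affine connections, completeness of geodesics does not imply completeness \cite{EM}. In the present setting, it does.

\begin{theorem}Suppose $(M,\g)$ is a closed Riemannian manifold of dimension at least $3$. Then, $[\g]$ is complete if and only if it is circle-complete. This condition is open in the $C^2$ topology, and it holds whenever the Schouten tensor of $\g$ is positive definite.\end{theorem}
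\begin{proof}Circles are orbits of one-parameter subgroups, so completeness implies circle-completeness. For both the converse and the openness, suppose that $\g_j\to\g$ in $C^2$ and that no $[\g_j]$ is complete, allowing $\g_j=\g$. We will show that $[\g]$ is not circle-complete.

By Lemma \ref{length}, there are unit speed curves $\gamma_j:[0,\infty)\to M$ whose developments $c_j$ for $\g_j$ run along compact arcs of nonconstant one-parameter orbits. Such arcs are analytic and immersed. After replacing $\gamma_j$ by a tail, Lemma \ref{zeros} shows that almost every hyperplane meets $c_j$ at most $n+1$ times. Writing $d_{ab}=|\langle c_j(s_a),c_j(s_b)\rangle|^{1/2}$, we may also assume that
\begin{equation}\label{ptolemy}d_{12}d_{34}+d_{14}d_{23}\leq(1+\tfrac1j)\,d_{13}d_{24}\quad\text{for }s_1\leq s_2\leq s_3\leq s_4.\end{equation}
Indeed, \eqref{ptolemy} is M\"obius invariant and depends only on the rays, so we may take the $d_{ab}$ to be chordal distances in $S^n$. On a short immersed arc, their ratios to the distances along the arc are close to $1$, and the distances along the arc satisfy Ptolemy's equality.

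A subsequence of $\gamma_j$ converges locally uniformly to a Lipschitz curve $\gamma$. The velocities converge weakly and the connection coefficients converge uniformly, so the parallel transports converge, and $c_j$ tends to the development $c$ of $\gamma$.

We must check that $\gamma$ does not degenerate. Develop $\gamma_j|_{[s,s+1]}$ from $\gamma_j(s)$ into the round sphere determined there by the timelike tractor $\frac12\xi-\eta$. Transport along paths of length at most $1$ is uniformly bounded, so this changes lengths by a bounded factor. The bound on intersections with hyperplanes, together with Crofton's formula in $\R^{n+1}$, bounds the length of the development by a constant times its diameter. These diameters therefore have a positive lower bound independent of $j$ and $s$, which passes to the limit. Hence, $\gamma$ has infinite length, and $[c]$ is not eventually constant.

By \eqref{ptolemy}, every ordered quadruple on $c$ attains equality in Ptolemy's inequality, so $[c]$ lies on a circle. If $d_{13}=0$, then choosing $s_4$ with $d_{34}\neq0$ shows that $[c]$ is constant on $[s_1,s_3]$. Thus, $[c]$ moves monotonically and goes at most once around the circle. If the circle antideveloped for all time, then $\gamma$ would be a monotone reparametrization of part of a compact smooth arc, and would have finite length. So, $[\g]$ is not circle-complete.

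For the last claim, we use the projective parameters of \cite{BE}, in the spirit of \cite{McKayProjective}. If $[\g]$ is not circle-complete, then some unit speed curve on $[0,\infty)$, with velocity $u$, develops into a proper arc of a circle. A point of the circle off this arc gives a parallel null tractor $\phi$ along the curve, with $f=\langle\phi,\xi\rangle>0$, that lies in the span of $\xi$, $\nabla_u\xi$, and $\nabla_u\nabla_u\xi$. By \eqref{tractor}, the equation $\langle\phi,\phi\rangle=0$ becomes
\[(\sqrt{f})''+\big(\tfrac14|D_uu|^2+\tfrac12\Sch(u,u)\big)\sqrt{f}=0.\]
If $\Sch$ is positive definite, then Sturm comparison forces $f$ to vanish, a contradiction.\end{proof}

\end{document}
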